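\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Minimax Regret of Instance-Optimal Distribution Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a discrete distribution in $\ell_1$ distance from $n$ i.i.d.\ samples. The benchmark is the best estimator that knows the probabilities but not which symbol has which. Valiant and Valiant showed that the excess error over this benchmark can be held to some inverse power of $\log n$. We prove that the optimal excess error has order $1/\sqrt{\log n}$. On an alphabet of known size $K$, we prove that its order is $\min\{1,\sqrt{K/(n\log(2+K^3/n))}\}$ for every $K \ge 2$. Multiplying the benchmark by a constant less than two improves these rates by at most a factor of $\sqrt{\log\log n}$. When the constant equals two, the excess error becomes polynomially small.
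\end{abstract}

\section{Introduction}

Worst-case error says little about estimators of a distribution on a large alphabet, since all of them fail when the alphabet is large enough. Yet on a particular source one estimator can be far better than another. A more useful standard, which goes back to Robbins~\cite{Robbins}, compares an estimator with an oracle. The oracle sees the same string and also knows the list of probabilities, but not the symbols to which they belong. The largest amount by which the expected error of the estimator exceeds that of the oracle is called the regret.

To see that this standard is demanding, suppose that the source is uniform on $n/10$ symbols and that the string has length $n$. The counts are scattered around ten, and the $\ell_1$ error of the empirical distribution is about one quarter. The oracle assigns $10/n$ to every symbol that it sees and makes almost no error. An estimator with small regret must detect such structure from the string alone.

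Under Kullback-Leibler loss the regret is well understood. Orlitsky and Suresh~\cite{OS}, building on~\cite{AJOS}, showed that variants of the Good-Turing estimator~\cite{Good} have polynomially small regret. Han, Niles-Weed, Shen, and Wu~\cite{HNSW} showed that the optimal order for $K$ symbols is $\min\{K/n,n^{-2/3}\}$, up to logarithmic factors. Under $\ell_1$ loss, Valiant and Valiant~\cite{VV} proved that the regret can be made to vanish with no restriction on the support, a result known as instance-optimal learning. Their bound is an inverse power of $\log n$. To our knowledge the best power has not been determined, and a polynomial rate has not been ruled out.

We settle the $\ell_1$ problem up to constant factors. In the setting of~\cite{VV}, the minimax regret has order
\[
\frac{1}{\sqrt{\log n}}.
\]
If the alphabet has a known finite size $K$, then the oracle can also make use of the unseen symbols, and the order is
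\[
\min\left\{1,\sqrt{\frac{K}{n\log(2+K^3/n)}}\right\}.
\]
We also allow the error of the oracle to be multiplied by a constant $\alpha$. For $1<\alpha<2$, the first rate becomes $1/\sqrt{\log n\,\log\log n}$ and the second is unchanged. For $\alpha=2$ the regret is polynomially small, so two is the exact threshold.

The approach comes from Wagner, Viswanath, and Kulkarni~\cite{WVK}. They showed that when symbols are rare, the total probability of the symbols with a given count concentrates around a Poisson mixture. A linear function of the frequencies of the counts has the same limit, so the mixing distribution need not be estimated. We apply this idea to the \emph{loss} of each candidate estimator and select the candidate whose estimated loss is smallest. The absolute value has a corner, so here the linear function is biased. Our lower bound shows that an error of the size of this bias is unavoidable.

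The closest quantitative result is due to Han, Jiao, and Weissman~\cite{HJW}. They found that the minimax $\ell_1$ error for the \emph{sorted} probabilities has order $\sqrt{K/(n\log n)}+\min\{\sqrt{K/n},n^{-1/3}\}$, with the second term determined up to subpolynomial factors. That error does not vanish on unrestricted alphabets. A lower bound on it also does not bound the regret, since different lists can call for the same estimates.

Several of our tools have precedents. Approximation by Poisson series with controlled coefficients is used in~\cite{VV,HS}, and we bound the coefficients by analytic depoissonization~\cite{JS}. Comparisons between the oracle and symbol-by-symbol rules appear in~\cite{GR,VV,HN,HNSW}. Hiding a perturbation at high frequencies is the classical route to lower bounds in deconvolution~\cite{CH,Fan}.

The next section gives the definitions. Section~\ref{upper} constructs the estimator, and Section~\ref{lower} proves that its regret has the optimal order. The final section treats $\alpha=2$.

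\section{Preliminaries}

The alphabet is $\{1,\ldots,K\}$ with $K\ge2$, or the set of positive integers if $K=\infty$. We observe $n$ symbols drawn i.i.d.\ from $P$. Let $N_i$ be the number of times that symbol $i$ appears, let $\varphi_k$ be the number of symbols with $N_i=k$, and put $y_i=nP(i)$. The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute, except that in Section~\ref{lower} they may depend on $\alpha$.

\subsection{Regret}

As in~\cite{VV}, an estimator $\hat P$ returns a nonnegative vector, which need not sum to one. A \emph{relabeling} of $P$ is its image under an injection of the alphabet into itself. Knowing $P$ up to relabeling amounts to knowing its shadow in the sense of~\cite{WVK}.

\begin{defn}
The \emph{oracle error} and the \emph{minimax regret} are
\[
\opt(P)=\inf_{\hat P}\sup_{P'}E_{P'}\|\hat P-P'\|_1,
\qquad
r_\alpha(n,K)=\inf_{\hat P}\sup_P\left[E_P\|\hat P-P\|_1-\alpha\opt(P)\right],
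\]
where $P'$ ranges over the relabelings of $P$.
\end{defn}

The quantity studied in~\cite{VV} is $r_1(n,\infty)$.

\subsection{Rules}

A \emph{rule} is a nonnegative sequence $a=(a_k)_{k\ge0}$, with $a_0=0$ if $K=\infty$. It assigns probability $a_k/n$ to each symbol that appears $k$ times. Its loss, multiplied by $n$, is
\[
L(a)=\sum_i|y_i-a_{N_i}|.
\]
We write $R(a)=E[L(a)]$ for a fixed rule $a$.

\begin{lemma}\label{oracle}
For every $P$,
\[
E\Big[\inf_{a\ \mathrm{nondecreasing}}L(a)\Big]\le n\opt(P)\le\inf_aR(a).
\]
\end{lemma}

\begin{proof}
The second inequality holds because relabeling does not change $R(a)$. The first is a monotone likelihood ratio argument (cf.~\cite{KR}).

Suppose that $K<\infty$, and let $P'$ be a uniformly random relabeling. Then $\opt(P)$ is at least the Bayes risk, which is attained by the smallest posterior median of each $P'(u)$. Suppose that label $u$ appears at least as often as label $u'$. If a relabeling has $P'(u')>s\ge P'(u)$, then exchanging $u$ and $u'$ does not decrease its likelihood. Hence the posterior of $P'(u)$ stochastically dominates that of $P'(u')$. On every string, the Bayes estimate is therefore given by some nondecreasing rule. This proves the inequality.

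If $K=\infty$, send the symbols $1,\ldots,m$ into $\{1,\ldots,2m\}$ by a uniformly random injection, and send each $i>m$ to $i+m$. Count only the loss on the first $2m$ labels. The same argument applies to them. The unseen labels among them have a common posterior, and at least half of these labels have probability zero, so their smallest median is zero. Thus
\[
n\opt(P)\ge E\Big[\inf_{a\ \mathrm{nondecreasing}}\sum_{i\le m}|y_i-a_{N_i}|\Big].
\]
Once $m$ exceeds every observed symbol, the sum equals $L(a)-\sum_{i>m}y_i$. Letting $m\to\infty$ and using Fatou's lemma completes the proof.
\end{proof}

\subsection{Counts}

Multinomial counts are negatively associated~\cite{JP}. We use two standard consequences, which extend to $K=\infty$ by taking limits. First, if $c_i\ge0$, then the variance of $\sum_ic_i1(N_i\ge k)$ is at most the sum of the variances of its terms. Second, let $X$ be the number of symbols in a fixed set with $N_i\ge k$, or the number with $N_i<k$. If $X$ has finite mean $\mu$, then
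\begin{equation}\label{chernoff}
E[e^{\pm\epsilon(X-\mu)}]\le e^{\epsilon^2\mu},\qquad 0\le\epsilon\le1.
\end{equation}

For $s>0$, the event $\max\{N_i,y_i\}\ge s$ has probability at most $y_i/s$. Since $\Var(N_i)\le y_i$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{tail}
\sum_iE\big[|N_i-y_i|\,1(\max\{N_i,y_i\}\ge s)\big]\le n/\sqrt s.
\end{equation}

Let $\tilde N_i$ be Poisson with mean $y_i$. The total variation distance between the laws of $N_i$ and $\tilde N_i$ is at most $P(i)$~\cite{BH}. Also, Bernoulli and Poisson variables with mean $p$ can be coupled so that their expected distance is $2(e^{-p}-1+p)\le p^2$. Adding $n$ such pairs couples $N_i$ and $\tilde N_i$ so that
\begin{equation}\label{couple}
\sum_iE|N_i-\tilde N_i|\le\sum_i\min\{y_i^2/n,\,2\sqrt{y_i}\}\le2n^{2/3}.
\end{equation}

\subsection{Smoothing}

Let $g_k(y)=y^ke^{-y}/k!$. We shall work with the square root of $y$, because for complex $z$,
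\begin{equation}\label{complex}
|g_k(z^2)|=e^{2(\im z)^2}g_k(|z|^2).
\end{equation}
Fix a real, even Schwartz function $\psi$ whose Fourier transform equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Let $\psi_\sigma(x)=\sigma\psi(\sigma x)$. By the Paley-Wiener theorem, $\psi$ is entire and $|\psi(z)|\le Ce^{|\im z|}(1+|z|)^{-2}$. So for bounded $f$, the convolution $f*\psi_\sigma$ is entire and
\begin{equation}\label{growth}
|(f*\psi_\sigma)(z)|\le C\|f\|e^{\sigma|\im z|}.
\end{equation}
Here $\|\cdot\|$ is the supremum norm on the real line. We need the following form of a classical approximation theorem of Bernstein.

\begin{lemma}\label{strip}
For $\eta,\sigma>0$ there is a real, even Schwartz function $\kappa$, with Fourier transform vanishing outside $[-\sigma,\sigma]$, such that
\[
\|f-f*\kappa\|+\eta\|(f-f*\kappa)'\|\le Ce^{-c\eta\sigma}\sup_{|\im z|\le\eta}|f(z)|
\]
for every entire $f$ for which the supremum is finite.
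\end{lemma}

\begin{proof}
Assume that the supremum is one. The operator $Df=f-f*\psi_\sigma$ commutes with differentiation and satisfies $\|Df\|\le C_1\|f'\|/\sigma$, where $C_1=\int|x\psi(x)|\,dx$. Cauchy's estimate gives $\|f^{(j)}\|\le j!\,\eta^{-j}$. For $j=\lfloor\eta\sigma/(eC_1)\rfloor$, it follows that
\[
\|D^jf\|\le e^{-j},\qquad \eta\|(D^jf)'\|\le(j+1)e^{-j}.
\]
Finally, $D^jf=f-f*\kappa$, where $\hat\kappa=1-(1-\hat\psi_\sigma)^j$.
\end{proof}

\section{Achievable Regret}\label{upper}

The estimator has one parameter, a bandwidth $\omega\ge1$. Let
\[
v(y)=\begin{cases}\min\{y,\sqrt y\}&\text{if }K=\infty,\\ \sqrt y+1/\omega&\text{if }K<\infty,\end{cases}
\qquad V=\sum_iv(y_i).
\]

\begin{prop}\label{upperprop}
There is an estimator, depending only on $n$, $K$, and $\omega$, such that for every $P$,
\[
E\|\hat P-P\|_1\le\opt(P)+\frac{CV}{n\omega}+e^{C\omega^2}n^{-1/3}.
\]
\end{prop}

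The estimator chooses its rule from a restricted class. Let $S=\lceil n^{2/3}\rceil$, and let $\mathcal A$ be the set of nondecreasing rules such that
\[
|\sqrt{a_k}-\sqrt k|\le\omega\ \text{ for all }k,\qquad a_k=k\ \text{ for }k\ge S.
\]
We first check that the restriction costs little. We then find a linear function of the $\varphi_k$ whose mean is close to $R(a)$. Finally, we show that this function and $L(a)$ both concentrate, uniformly over $\mathcal A$.

\begin{lemma}\label{restrict}
$E[\inf_{a\in\mathcal A}L(a)]\le n\opt(P)+2V/\omega+n^{2/3}$.
\end{lemma}

\begin{proof}
Let $I_k=\{y\in[0,S]:|\sqrt y-\sqrt k|\le\omega\}$ for $k<S$, and let $I_k=\{k\}$ otherwise. The endpoints of these intervals are nondecreasing in $k$. Projecting each $a_k$ onto $I_k$ therefore maps a nondecreasing rule into $\mathcal A$. The projection increases $|y-a_k|$ by at most the distance from $y$ to $I_k$. Since $k\in I_k$, that distance is at most
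\[
\frac{|y-k|\,|\sqrt y-\sqrt k|}{\omega}+|y-k|\,1(\max\{k,y\}\ge S).
\]
Set $y=y_i>0$ and $k=N_i$. The numerator of the first term is $(y_i-N_i)^2/(\sqrt{y_i}+\sqrt{N_i})$. Its mean is at most $\sqrt{y_i}$. Treating $N_i=0$ separately shows that the mean is also at most $y_i^{3/2}+y_i$, so it is at most $2v(y_i)$. Now sum over $i$ and apply~(\ref{tail}) and Lemma~\ref{oracle}.
\end{proof}

\begin{lemma}\label{mean}
For each $a\in\mathcal A$ there are a real number $b_a$ and a real sequence $w_a$ such that
\[
\Big|\sum_kg_k(y)|y-a_k|-b_a-\sum_kg_k(y)w_a(k)\Big|\le\frac{Cv(y)}{\omega}\qquad\text{for all }y\ge0.
\]
Moreover, $w_a(0)=0$, $|w_a(k+1)-w_a(k)|\le e^{C\omega^2}$ for all $k$, and $b_a=0$ if $a_0=0$.
\end{lemma}

\begin{proof}
We begin by smoothing the corners. Let $t_k=\sqrt{a_k}$ and $\chi_k=1_{[-t_k,t_k]}*\psi_\omega$, and define
\[
F(z)=\sum_kg_k(z^2)(z^2-a_k)(1-2\chi_k(z)).
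\]
The series converges locally uniformly, so $F$ is even and entire. For $x\ge0$,
\[
|\chi_k(x)-1(x\le t_k)|\le\frac{C}{(1+\omega|x-t_k|)^2},
\qquad
|x^2-a_k|\le|x-t_k|(2x+|x-t_k|).
\]
Thus $(x^2-a_k)(1-2\chi_k(x))$ is within $C(x/\omega+1/\omega^2)$ of $|x^2-a_k|$. If $K=\infty$, then the term $k=0$ has no error, and the other terms have total weight $1-e^{-x^2}\le\min\{1,x^2\}$. For every $K$, therefore,
\begin{equation}\label{corner}
\Big|F(x)-\sum_kg_k(x^2)|x^2-a_k|\Big|\le Cv(x^2)/\omega.
\end{equation}

Next we remove the high frequencies. For $|\im z|\le1$ we have $|\chi_k(z)|\le Ce^\omega$ by~(\ref{growth}), and
\[
|z^2-a_k|\le2|z|+\big||z|^2-k\big|+2\omega\sqrt k+\omega^2.
\]
Averaging by means of~(\ref{complex}) gives $|F(z)|\le e^{C\omega}(1+|z|)$ on this strip. Put $b_a=F(0)$, which is zero if $a_0=0$. The odd entire function $f(z)=(F(z)-b_a)/z$ is bounded by $e^{C\omega}$ on the strip; for $|z|\le1$ this follows from the maximum principle.

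Apply Lemma~\ref{strip} with $\eta=1$ and with $\sigma$ a sufficiently large constant multiple of $\omega$. Then $\tilde f=f*\kappa$ is odd, and both $f-\tilde f$ and its derivative are bounded by $1/\omega$ on the real line. Hence $|f(x)-\tilde f(x)|\le\min\{1,x\}/\omega$ for $x\ge0$. Define the entire function $G$ by $G(z^2)=z\tilde f(z)$. It satisfies
\begin{equation}\label{band}
|F(x)-b_a-G(x^2)|\le\min\{x,x^2\}/\omega.
\end{equation}

Now define $w_a$ by the power series $e^yG(y)=\sum_kw_a(k)y^k/k!$. Then $w_a(0)=0$, and (\ref{corner}) and~(\ref{band}) give the asserted approximation. To bound the increments, note that
\[
e^yG'(y)=\sum_k\big(w_a(k+1)-w_a(k)\big)\frac{y^k}{k!},
\qquad
2G'(z^2)=\tilde f'(z)+\int_0^1\tilde f'(uz)\,du.
\]
Since $\tilde f=\tilde f*\psi_{2\sigma}$, inequality~(\ref{growth}) and Cauchy's estimate on unit discs yield
\[
|G'(z^2)|\le e^{C\omega+2\sigma|\im z|}.
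\]
This handles $k=0$. For $k\ge1$, use Cauchy's formula on the circle $y=ke^{\mathrm{i}\theta}$. With $t=\sqrt k\,|\sin(\theta/2)|$, we have $|e^y|=e^{k-2t^2}$ and $|\im\sqrt y|=t$. So
\begin{align*}
|w_a(k+1)-w_a(k)|
&\le\frac{k!\,e^k}{2\pi k^k}\,e^{C\omega}\int_{-\pi}^\pi e^{-2t^2+2\sigma t}\,d\theta\\
&\le C\sqrt k\,e^{C\omega+\sigma^2}\int_{-\pi}^\pi e^{-k\theta^2/\pi^2}\,d\theta
\le e^{C\omega^2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{profile}
With the supremum taken over all $1$-Lipschitz sequences $w$ with $w(0)=0$,
\[
E\sup_w\Big|\sum_iw(N_i)-\sum_i\sum_kg_k(y_i)w(k)\Big|\le Cn^{2/3}.
\]
\end{lemma}

\begin{proof}
By~(\ref{couple}), we may replace the double sum by $\sum_iE[w(N_i)]$. Extend $w$ by linear interpolation and write
\[
w(k)=w(\min\{k,S\})+\big(w(\max\{k,S\})-w(S)\big).
\]
The contribution of the second part is within
\begin{equation}\label{high}
H=\sum_i\big|\max\{N_i,S\}-\max\{y_i,S\}\big|
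\end{equation}
of a nonrandom quantity, and $E[H]\le n^{2/3}$ by~(\ref{tail}).

The first part contributes $\sum_{k=1}^S(w(k)-w(k-1))M_k$, where $M_k$ is the number of symbols with $N_i\ge k$. Let $N_i'$ be an independent copy of $N_i$. By negative association,
\[
\sum_{k\ge1}\sqrt k\,\Var(M_k)\le\sum_i\sum_{k\ge1}\sqrt k\,\Pr(N_i'<k\le N_i)
\le\sum_iE\big[(N_i-N_i')^+\sqrt{N_i}\big]\le n.
\]
The last step uses Cauchy-Schwarz and $E[((N_i-N_i')^+)^2]=\Var(N_i)$. A second use of Cauchy-Schwarz gives
\[
\sum_{k=1}^SE|M_k-E[M_k]|\le\Big(n\sum_{k=1}^Sk^{-1/2}\Big)^{1/2}\le Cn^{2/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lossconc}
There is a random variable $Z\ge0$ with $E[Z]\le C\omega^3n^{2/3}$ such that
\[
|L(a)-R(a)|\le R(a)/\omega+Z\qquad\text{for all }a\in\mathcal A.
\]
\end{lemma}

\begin{proof}
Decompose the loss by levels:
\[
L(a)=\int_0^\infty\Big(\#\{i:y_i\le s<a_{N_i}\}+\#\{i:a_{N_i}\le s<y_i\}\Big)\,ds.
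\]
For every $a\in\mathcal A$, the levels $s\ge S$ contribute the variable $H$ of~(\ref{high}).

Fix $0<s<S$. Since $a$ is nondecreasing, there is a $\tau\in\{0,\ldots,S\}$ such that $a_k>s$ exactly when $k\ge\tau$. If $\tau=0$, the integrand is nonrandom. For $1\le\tau\le S$, let $X(\tau)$ denote either
\[
\#\{i:y_i\le s,\ N_i\ge\tau\}\qquad\text{or}\qquad\#\{i:y_i>s,\ N_i<\tau\}.
\]
Let $\mu(\tau)$ be its mean, and put
\[
W(\tau)=\big(|X(\tau)-\mu(\tau)|-\mu(\tau)/\omega\big)^+.
\]
Take $\epsilon=1/(2\omega)$. By~(\ref{chernoff}) and the inequality $u^+\le e^{\epsilon u}/\epsilon$,
\[
E[W(\tau)]\le2\epsilon^{-1}e^{-\epsilon^2\mu(\tau)}.
\]
Group the thresholds by the value of $\lfloor\mu(\tau)\rfloor$. Since $X$ is monotone in $\tau$, each $W(\tau)$ is at most two plus the larger of the values of $W$ at the ends of its group. Therefore
\[
E[\max_\tau W(\tau)]\le2+4\epsilon^{-1}\sum_{j\ge0}e^{-\epsilon^2j}\le C\omega^3.
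\]
Let $Z$ be $|H-E[H]|$ plus the integral over $0<s<S$ of these maxima for both choices of $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upperprop}]
For $a\in\mathcal A$, let
\[
\hat R(a)=Kb_a+\sum_{k\ge1}w_a(k)\varphi_k,
\]
omitting the first term if $K=\infty$. Let $\hat a$ minimize $\hat R$ over $\mathcal A$ to within one, and set $\hat P(i)=\hat a_{N_i}/n$.

The function $k\mapsto|y_i-a_k|$ is the sum of the $1$-Lipschitz function $|y_i-k|$ and a function bounded by $3\omega^2\sqrt S$. Applying~(\ref{couple}) to the former and the total variation bound to the latter gives
\[
\Big|R(a)-\sum_i\sum_kg_k(y_i)|y_i-a_k|\Big|\le2n^{2/3}+6\omega^2\sqrt S.
\]
Lemmas~\ref{mean} and~\ref{profile} now imply that
\[
E\sup_{a\in\mathcal A}|\hat R(a)-R(a)|\le\mathcal E:=CV/\omega+e^{C\omega^2}n^{2/3}.
\]
Let $R^*=\inf_{\mathcal A}R$. Then $E[R(\hat a)]\le R^*+2\mathcal E+1$, so Lemma~\ref{lossconc} yields
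\[
E[L(\hat a)]\le(1+1/\omega)(R^*+2\mathcal E+1)+E[Z].
\]
In the other direction, Lemmas~\ref{restrict} and~\ref{lossconc} yield
\[
(1-1/\omega)R^*-E[Z]\le n\opt(P)+2V/\omega+n^{2/3}.
\]
The rule $a_k=k$ shows that $R^*\le2V$. Combining the last two displays proves the result.
\end{proof}

\section{Minimax Regret}\label{lower}

Fix $1\le\alpha<2$. For finite $K$, let $\Lambda=\log(2+K^3/n)$. Define
\[
\rho_\alpha(n,K)=\begin{cases}
(\log n)^{-1/2}&\text{if }K=\infty\text{ and }\alpha=1,\\
(\log n\,\log\log n)^{-1/2}&\text{if }K=\infty\text{ and }\alpha>1,\\
\min\{1,\sqrt{K/(n\Lambda)}\}&\text{if }K<\infty.
\end{cases}
\]

\begin{prop}\label{lowerprop}
There is an $n_0$, depending only on $\alpha$, such that $r_\alpha(n,K)\ge c\rho_\alpha(n,K)$ for all $n\ge n_0$ and $2\le K\le\infty$.
\end{prop}

Together with Proposition~\ref{upperprop}, this gives our main result.

\begin{theorem}\label{main}
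For each $1\le\alpha<2$ there are positive constants $c$, $C$, and $n_0$ such that
\[
c\rho_\alpha(n,K)\le r_\alpha(n,K)\le C\rho_\alpha(n,K)
\]
for all $n\ge n_0$ and all $2\le K\le\infty$.
\end{theorem}

\begin{proof}
Only the upper bound remains. Let $K=\infty$, and take $\omega^2=c\log n$ with $c$ so small that the last term in Proposition~\ref{upperprop} is at most $n^{-1/6}$. Since $V\le n$, the case $\alpha=1$ follows.

For $\alpha>1$, Lemma~\ref{oracle} shows that the oracle pays for every unseen symbol:
\[
n\opt(P)\ge\sum_iy_i(1-y_i/n)^n.
\]
If $y_i\le\frac18\log\log n$, then $(1-y_i/n)^n\ge e^{-2y_i}\ge(\log n)^{-1/4}$. For large $n$, the contribution of these symbols to $CV/(n\omega)$ is thus at most $(\alpha-1)\opt(P)$. The other symbols contribute at most $n\sqrt{8/\log\log n}$ to $V$, which gives the bound.

Now let $K<\infty$ and $Q=K^3/n$. If $Q$ is below a sufficiently large constant, use the empirical distribution, whose expected error is at most $\sqrt{K/n}$. Otherwise take $\omega^2=c\log Q\ge1$, with $c$ so small that $e^{C\omega^2}\le Q^{1/12}$. We have $V\le\sqrt{Kn}+K/\omega$ and $n^{-1/3}=Q^{-1/6}\sqrt{K/n}$. Hence the regret is at most $C(u+u^2)$, where $u=\sqrt{K/(n\Lambda)}$. When $u>1$, use the zero estimator, whose error is one.
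\end{proof}

To prove Proposition~\ref{lowerprop}, we draw the probabilities from a skewed distribution or from its mirror image. The two have different medians but almost the same Poisson mixture. The oracle can use the right median, while an estimator cannot tell which one it is.

\begin{lemma}\label{skew}
There are a number $0<h<1$ and a random variable $U$, with $E[U]=0$ and $E[U^4]<\infty$, such that the characteristic functions of $U$ and $-U$ agree on $[-1,1]$ and
\[
\gamma:=E|U|-\alpha E|U-h|>0.
\]
\end{lemma}

\begin{proof}
For small $\epsilon>0$, put $h=\epsilon^2$. Let $\nu_0$ give mass $1-\epsilon$ to $h$ and mass $\epsilon$ to $h-\epsilon$. This distribution has mean zero and variance at most $\epsilon^3$. By Taylor's theorem, the function $d=\psi_2-\nu_0*\psi_2$ satisfies
\[
|d(u)|\le C_2\epsilon^3(1+|u|)^{-6}
\]
for an absolute constant $C_2$. Thus
\[
\nu=\nu_0+\big(d(u)+C_2\epsilon^3(1+|u|)^{-6}\big)\,du
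\]
is a positive measure with a finite fourth moment. On $[-1,1]$ we have $\hat\nu_0+\hat d=1$, so $\hat\nu$ is real there. In particular, $\int u\,d\nu=0$. Also,
\[
\int|u|\,d\nu\ge2\epsilon^2(1-\epsilon),\qquad\int|u-h|\,d\nu\le\epsilon^2+O(\epsilon^3).
\]
Since $\alpha<2$, it suffices to take $\epsilon$ small and normalize $\nu$.
\end{proof}

\begin{lemma}\label{onesymbol}
Let $x>0$ and $\sigma\ge1$, and let $\beta$ be a uniform sign independent of $U$. Put
\begin{equation}\label{prior}
Y=(x+\beta U/\sigma)^2,\qquad b=(x+\beta h/\sigma)^2,
\end{equation}
and let $\tilde N$ be conditionally Poisson with mean $Y$. The laws of $\tilde N$ given $\beta=1$ and given $\beta=-1$ are within $Ce^{-c\sigma^2}$ in total variation.

Moreover, let $\pi_0=1$ and $\pi_1=1-e^{-x^2}$. For $l\in\{0,1\}$ and every fixed real sequence $a$,
\begin{align}
E\big[|Y-a_{\tilde N}|\,1(\tilde N\ge l)\big]&\ge\frac{2x}{\sigma}\Big(\pi_lE|U|-\frac C\sigma\Big),\label{blind}\\
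E\big[|Y-b|\,1(\tilde N\ge l)\big]&\le\frac{2x}{\sigma}\Big(\pi_lE|U-h|+\frac C\sigma+\frac C{x\sigma}\Big).\label{informed}
\end{align}
\end{lemma}

\begin{proof}
For a set $I$ of nonnegative integers, let $f(z)=\sum_{k\in I}g_k(z^2)$. By~(\ref{complex}), $|f(z)|\le e^{2\eta^2}$ when $|\im z|\le\eta$. Take $\kappa$ from Lemma~\ref{strip}. The laws of $U/\sigma$ and $-U/\sigma$ have the same convolution with $\kappa$, because their Fourier transforms agree on $[-\sigma,\sigma]$. So
\[
\big|E[f(x+U/\sigma)]-E[f(x-U/\sigma)]\big|\le2\|f-f*\kappa\|\le Ce^{2\eta^2-c\eta\sigma}.
\]
Choosing $\eta=c\sigma/4$ proves the first assertion.

Poisson laws with means $s^2$ and $t^2$ have Hellinger affinity $e^{-(|s|-|t|)^2/2}$, so their total variation distance is at most $|s-t|$. Condition on $U=u$, and let $y_\pm=(x\pm u/\sigma)^2$. By the triangle inequality, the conditional expectation in~(\ref{blind}) is at least
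\[
\frac{|y_+-y_-|}{2}\sum_{k\ge l}\min\{g_k(y_+),g_k(y_-)\}
\ge\frac{2x|u|}{\sigma}\Big(\pi_l-\frac{2|u|}{\sigma}\Big).
\]
For $l=1$ we used $\max\{y_+,y_-\}\ge x^2$. Averaging over $u$ gives~(\ref{blind}). Inequality~(\ref{informed}) follows from
\[
|Y-b|\le\frac{2x}{\sigma}|U-h|\Big(1+\frac{|U|+1}{2x\sigma}\Big),
\qquad
\Pr(\tilde N\ge l\mid U,\beta)\le\min\Big\{1,\pi_l+\frac{|U|}{\sigma}\Big\}.\qedhere
\]
\end{proof}

The next lemma passes from independent Poisson counts to a string of fixed length.

\begin{lemma}\label{reduce}
Let $m=K$ if $K<\infty$, and let $m$ be any positive integer otherwise. Put $\Delta=\sqrt n\,\min\{m,n\}^{1/4}$, and let $B\ge1$. Consider a random pair consisting of a nonnegative vector $(Y_1,\ldots,Y_m)$ and a $B$-Lipschitz rule $a$. Suppose that $T=\sum_iY_i$ has mean $n+\Delta$ and variance at most $Bn$.

Given this pair, let the $\tilde N_i$ be independent and Poisson with means $Y_i$. Define
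\[
\mathcal B=\inf_{\hat Y}E\|\hat Y(\tilde N)-Y\|_1,\qquad\mathcal O=E\sum_{i\le m}|Y_i-a_{\tilde N_i}|.
\]
Then $nr_\alpha(n,K)\ge\mathcal B-\alpha\mathcal O-CB\Delta$.
\end{lemma}

\begin{proof}
Let $P=Y/T$, or the point mass at symbol $1$ if $T=0$. Then $\|nP-Y\|_1=|n-T|$. Given $(Y,a)$, draw an infinite i.i.d.\ string from $P$ and an independent Poisson variable $\tilde n$ with mean $T$. Realize $\tilde N$ and $N$ as the counts in the first $\tilde n$ and the first $n$ positions. Write $m'=\min\{m,n\}$. Since $\Var(\tilde n)\le CBn$,
\[
E|T-n|+E|\tilde n-n|\le CB\Delta,\qquad\Pr(\tilde n<n)\le CB/\sqrt{m'}.
\]
Also,
\[
E\|\tilde N-Y\|_1^2\le\min\{mE[T],\,E[(\tilde n+T)^2]\}\le CBnm'.
\]

Given an estimator $\hat P$, let $\hat Y$ consist of the first $m$ coordinates of $n\hat P$ if $\tilde n\ge n$, and let $\hat Y=\tilde N$ otherwise. Given $\tilde N$, the order of the first $\tilde n$ symbols is independent of $Y$. So $\hat Y$ is a randomized function of $\tilde N$, and its risk is at least $\mathcal B$. Applying Cauchy-Schwarz on the event $\tilde n<n$ gives
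\[
\mathcal B\le nE\|\hat P-P\|_1+CB\Delta.
\]
Let $r$ be the regret of $\hat P$ with factor $\alpha$. Applying the second inequality of Lemma~\ref{oracle} for each value of $(Y,a)$ gives
\[
nE\|\hat P-P\|_1\le nr+\alpha E\sum_{i\le m}|nP(i)-a_{N_i}|.
\]
Since $\|N-\tilde N\|_1=|n-\tilde n|$, the last expectation is at most
\[
\mathcal O+E|T-n|+BE|\tilde n-n|.
\]
Here $E|\tilde n-n|\le\Delta+C\sqrt{Bn}$. If $B\le\sqrt{m'}$, this is at most $C\Delta$, and the lemma follows.

If $B>\sqrt{m'}$, then the estimate $\hat Y=\tilde N$ shows that $\mathcal B\le C\sqrt{nm'}\le CB\Delta$. Since $\opt(P)=0$ when $P$ is a point mass, we have $r_\alpha(n,K)\ge0$, so the lemma holds in this case as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lowerprop}]
In both constructions below, the symbols are divided into groups of size at most $M$. Each group has its own center $x$ and its own independent sign $\beta$. Each symbol has an independent copy of $U$, and its $Y_i$ is generated as in~(\ref{prior}).

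Given the sign of its group, $(Y_i,\tilde N_i)$ is independent of the other counts. By Lemma~\ref{onesymbol}, the two conditional laws of those other counts dominate a common measure of mass at least $1-\delta$, where $\delta=CMe^{-c\sigma^2}$. Integrating against this measure shows that
\begin{equation}\label{separate}
\mathcal B\ge(1-\delta)\sum_i\inf_{a'}E|Y_i-a'_{\tilde N_i}|,
\end{equation}
where $a'$ ranges over fixed real sequences. Let $A$ be a large constant, to be chosen depending only on $\alpha$.

\emph{Infinite alphabet.}
Let $y^*=1$ if $\alpha=1$, and let $y^*=\log\log n$ otherwise. Use one group of $m=\lceil2n/y^*\rceil$ symbols and $\sigma=A\sqrt{\log n}$, with $A$ so large that $\delta\le1/n$. In addition, replace each $Y_i$ by zero independently with probability $1/2$. This leaves~(\ref{separate}) valid.

Choose $x$ so that
\[
E[T]=\frac m2\big(x^2+E[U^2]/\sigma^2\big)=n+\Delta.
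\]
Then $x^2=y^*+o(1)$. Let $a_0=0$ and $a_k=b$ for $k\ge1$. Since $E[U]=0$, the $Y_i$ are uncorrelated, and Lemma~\ref{reduce} applies with $B=Cy^*$.

Put $\lambda=E[Ye^{-Y}]$, with $Y$ as in~(\ref{prior}). The event $\tilde N_i=0$ contributes
\[
\tfrac12|a'_0|+\tfrac12E\big[e^{-Y}|Y-a'_0|\big]\ge\lambda/2
\]
to the expectation in~(\ref{separate}), with equality when $a'_0=0$. Using (\ref{blind}) and~(\ref{informed}) with $l=1$, we obtain
\[
\mathcal B-\alpha\mathcal O\ge\frac{mx}{\sigma}\big(\pi_1\gamma-o(1)\big)-\frac m2(\alpha-1+\delta)\lambda.
\]
If $\alpha=1$, the last term is bounded. If $\alpha>1$, then $Y\ge x^2-2$ unless $|U|>\sigma/x$, so
\[
\lambda\le Cx^2e^{-x^2}+C(x/\sigma)^4=o(x/\sigma).
\]
In both cases,
\[
\mathcal B-\alpha\mathcal O\ge\frac{cmx}{\sigma}\ge\frac{cn}{\sqrt{y^*\log n}}
\]
for large $n$. This dominates $CB\Delta\le Cy^*n^{3/4}$, as required.

\emph{Finite alphabet.}
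Let
\[
\bar x=\sqrt{n/K},\qquad\sigma=A\max\{\sqrt\Lambda,1/\bar x\},\qquad J=\min\{K,\lceil\bar x/(2\sigma^2)\rceil\}.
\]
Divide the $K$ symbols as evenly as possible into $J$ groups. Then $M\le1+2\sigma^2\sqrt{K^3/n}$. Since $\sigma^2\ge A^2\Lambda$, we have $\delta\to0$ as $A\to\infty$, uniformly in $n$ and $K$.

Give group $j$ the center $x_j=x_1+(j-1)\sigma^2$, which is at most $x_1+\bar x/2$. If $x_1=\bar x/4$, then $E[T]\le n(9/16+E[U^2]/A^2)<n$. By continuity, we can choose $x_1\ge\bar x/4$ so that $E[T]=n+\Delta$. Note that $x_j\sigma\ge A/4$. For a symbol $i$ in group $j$, it follows that
\begin{equation}\label{second}
E[(Y_i-x_j^2)^2]\le Cx_j^2,\qquad E[(\tilde N_i-x_j^2)^2]\le Cx_j^2.
\end{equation}
The $Y_i$ are again uncorrelated, so $\Var(T)\le Cn$.

To define the rule, let $q(t)=x_j+\beta_jh/\sigma$ when $|t-x_j|\le\sigma^2/4$. Extend $q$ linearly between these intervals and by constants beyond them. Wherever $q$ is not locally constant, $|q'(t)|\le4$ and $0\le q(t)\le5t$. Hence $y\mapsto q(\sqrt y)^2$ is $20$-Lipschitz.

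Set $a_k=q(\sqrt k)^2$ and $b_j=q(x_j)^2$. Since $|\sqrt k-x_j|\le|k-x_j^2|/x_j$,
\[
|a_k-b_j|\le20|k-x_j^2|\,1\big(|\sqrt k-x_j|>\sigma^2/4\big)\le\frac{80(k-x_j^2)^2}{x_j\sigma^2}.
\]
By~(\ref{second}), $E|a_{\tilde N_i}-b_j|\le Cx_j/\sigma^2$ for $i$ in group $j$.

Write $j(i)$ for the group of symbol $i$. Combining this bound with (\ref{separate}), and with (\ref{blind}) and~(\ref{informed}) for $l=0$, gives
\[
\mathcal B-\alpha\mathcal O\ge\sum_i\frac{2x_{j(i)}}{\sigma}\Big(\gamma-C\delta-\frac CA\Big),
\]
where $C$ does not depend on $A$. Fix $A$ so that the last factor is at least $\gamma/2$. Then
\[
\mathcal B-\alpha\mathcal O\ge\frac{\gamma K\bar x}{4\sigma}=\frac{\gamma}{4A}\,n\rho_\alpha(n,K).
\]
Lemma~\ref{reduce} applies with $B$ constant. With $m'=\min\{K,n\}$, we have
\[
n\rho_\alpha(n,K)\ge c\sqrt{nm'/\log m'},\qquad\Delta=\sqrt n\,(m')^{1/4}.
\]
So the result holds once $m'$ exceeds some constant $K_0$.

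Finally, suppose that $2\le K\le K_0$. Consider the two distributions $(1/4+t,\,3/4-t,\,0,\ldots,0)$ with $t\in\{0,n^{-1/2}\}$. Their $n$-fold products have bounded Kullback-Leibler divergence. By Le Cam's two-point bound, every estimator has expected error at least $c/\sqrt n$ on one of them. Their oracle errors are exponentially small: take the rule that assigns zero to unseen symbols, $P(1)$ to counts in $[1,n/2)$, and $P(2)$ to larger counts. This completes the proof.
\end{proof}

\section{The Factor Two}

The lower bound rests on the difficulty of finding the median probability among the symbols with a given count. Their mean probability is easier to find, since it is determined by the total probability studied in~\cite{WVK}. Using the mean in place of the median at most doubles the loss, which shows that the condition $\alpha<2$ in Theorem~\ref{main} cannot be relaxed.

\begin{prop}
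For all $n$ and $2\le K\le\infty$, $r_2(n,K)\le Cn^{-1/8}$.
\end{prop}

\begin{proof}
Let $\xi_k=\sum_iP(i)1(N_i=k)$ and $\zeta_k=(k+1)\varphi_{k+1}/n$, and put $k_0=\lceil n^{1/4}\rceil$. Give a symbol with count $k<k_0$ the Good-Turing estimate $\zeta_k/\varphi_k$, read as zero if $\varphi_k=\infty$. Give a symbol with count $k\ge k_0$ the estimate $k/n$.

The sum of the distances from finitely many numbers to their mean is at most twice the sum of their distances to any other point. Lemma~\ref{oracle} and~(\ref{tail}) therefore give
\[
E\|\hat P-P\|_1\le2\opt(P)+\sum_{k<k_0}E|\xi_k-\zeta_k|+k_0^{-1/2}.
\]
If $X$ is binomial with success probability $p$ and either $n$ or $n-1$ trials, then
\begin{equation}\label{binomial}
p\Pr(X\le k)\le(k+1)pE[1/(X+1)]\le(k+1)/n.
\end{equation}
Write $1(N_i=k)=1(N_i\ge k)-1(N_i\ge k+1)$. Negative association and~(\ref{binomial}) show that $\xi_k$ has standard deviation at most $2\sqrt{(k+1)/n}$. The same bound holds for $\zeta_k$, since $\varphi_{k+1}=M_{k+1}-M_{k+2}$ and $\Var(M_j)\le E[M_j]\le n/j$.

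Now $E[\xi_k]=\sum_iP(i)\Pr(N_i=k)$, and $E[\zeta_k]$ is the same expression with $n-1$ trials. By conditioning on the last trial and using~(\ref{binomial}), we see that the two means differ by at most $(k+1)/n$. Thus $E|\xi_k-\zeta_k|\le5\sqrt{(k+1)/n}$, and summing over $k<k_0$ proves the claim.
\end{proof}

We have not optimized the exponent $1/8$; sharper estimates of the total probabilities are available in~\cite{AJOS,OS}. Nor have we addressed the running time of the estimator in Section~\ref{upper}. It would be interesting to know whether $\sqrt{\log n}\;r_1(n,\infty)$ converges and, if it does, to identify the limit.

\end{document}
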